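\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A short proof of optimal decay for the BNSP system]
{A short proof of the optimal decay rates for the compressible bipolar
Navier--Stokes--Poisson system with unequal viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Wu and Zhang on the 3D
compressible bipolar Navier--Stokes--Poisson (BNSP) system with unequal
viscosities. The theorem gives global existence for small data in $H^l$,
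$l\ge3$, with upper and lower decay rates for all derivatives up to order $l$.
Our proof needs neither the eigenvalues nor the spectral projectors of the
coupled linear system. First, one Lyapunov function in Fourier space gives both
the linear decay and the highest--order nonlinear estimate. Second, because the
semigroup commutes with its generator, sound waves and plasma oscillations
decouple up to an error $O(|\xi|)$. This gives the faster decay of the densities
and reduces the lower bounds to two damped oscillators. The assumptions on the
initial data are weakened, and two slips in the original statement are corrected.
\end{abstract}

\maketitle

\section{Introduction}

A viscous plasma without magnetic field can be modeled by two compressible
fluids, ions ($j=1$) and electrons ($j=2$), coupled by the electric field that
they generate. Their densities $\rho_j$, their momenta $m_j=\rho_ju_j$ and the
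potential $\phi$ solve the bipolar Navier--Stokes--Poisson (BNSP) system
\begin{equation}\label{bnsp}
\left\{\begin{aligned}
&\partial_t\rho_j+\dv m_j=0,\\
&\partial_tm_j+\dv(m_j\otimes u_j)+\nabla P_j(\rho_j)
 =\mu_j\Delta u_j+\nu_j\nabla\dv u_j+q_j\rho_j\nabla\phi,\\
&\Delta\phi=Z\rho_1-\rho_2,\qquad \phi\to0\ \text{ as }|x|\to\infty,
\end{aligned}\right.
\end{equation}
in $\mathbb R^3\times\mathbb R^+$, with initial data
\begin{equation}\label{data}
(\rho_j,m_j,\phi)(x,0)=(\rho_{j0},m_{j0},\phi_0)(x)\to(\bar\rho_j,0,0)
\quad\text{as }|x|\to\infty.
\end{equation}
Here $q_1=Z>0$, $q_2=-1$, $\bar\rho_1=1/Z$ and $\bar\rho_2=1$. The pressures are
smooth with $P_j'>0$, and
\begin{equation}\label{visc}
\mu_j>0,\qquad \mu_j+\nu_j>0.
\end{equation}
No relation between the coefficients of the two fluids is assumed.

The study of small perturbations of a compressible viscous fluid goes back to
Matsumura--Nishida \cite{MN}. For the unipolar Navier--Stokes--Poisson system,
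Li--Matsumura--Zhang \cite{LMZ} found the sharp $L^2$--rates $(1+t)^{-3/4}$ for
the density and $(1+t)^{-1/4}$ for the momentum. Wang \cite{W} derived decay
rates from energy estimates in negative Sobolev spaces, and Xu--Zhang \cite{XZ}
recently extended that approach to a fractional system and proved its
sharpness.

For the BNSP system with matching coefficients, sums and differences of the
unknowns split the linearized equations into a Navier--Stokes system and a
unipolar system; see Li--Yang--Zou \cite{LYZ}. With unequal viscosities the two
systems remain coupled. In this case Wu--Zhang--Zhang \cite{WZZ} proved global
existence, and the decay rates of the heat equation for derivatives of order at
most $l-1$. Chen--Wu--Zhang \cite{CWZ} reached the order $l$, showed that the
densities keep the rate $(1+t)^{-3/4}$ even when the field decays more slowly,
and gave lower bounds. Their proof, the only one known to us, expands the four
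roots of a quartic characteristic equation and the four associated $4\times4$
projectors. The pointwise estimates of Wu--Wang \cite{WW} rest on finer
expansions of the same kind.

The purpose of this paper is to prove the theorem of \cite{CWZ} without this
spectral analysis. We show that sums and differences are still the right
variables for unequal viscosities, because the effect of the remaining coupling
can be read off from the identity $\mathbb Ae^{t\mathbb A}=e^{t\mathbb A}\mathbb A$.

We first fix the notation. Put $\varrho_j=\rho_j-\bar\rho_j$ and $E=\nabla\phi$.
A symbol without its index $j$ denotes the pair, as in
$\varrho=(\varrho_1,\varrho_2)$, and
\[
V=(\varrho,m,E).
\]
The norm of $H^k(\mathbb R^3)$ is $\|\cdot\|_k$. The unitary Fourier transform of
$h$ is $\widehat h(\xi)$, and $s$ always stands for $|\xi|$. We write
$h=h^L+h^H$, where $\widehat{h^L}=\mathbf 1_{\{s\le1\}}\widehat h$. The positive
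constants $c$ and $C$, and those implicit in $\lesssim$ and $\approx$, depend
only on $l$ and the coefficients of \eqref{bnsp}. Classical solutions are taken
in the usual class: $V\in C([0,T];H^l)$, $u\in L^2(0,T;H^{l+1})$ and
$\inf\rho_j>0$.

\begin{theorem}\label{main}
Let $l\ge3$ be an integer and let $\delta_0>0$ be sufficiently small.

\noindent$\bullet$ \textbf{Global existence.} If
\begin{equation}\label{C0}
C_0=\|(\varrho_0,m_0,\nabla\phi_0)\|_l\le\delta_0,
\end{equation}
then \eqref{bnsp}--\eqref{data} has a unique global classical solution, and for
all $t\ge0$
\begin{equation}\label{energy}
\|(\varrho,m,\nabla\phi)(t)\|_l^2
+\int_0^t\big(\|\nabla(\varrho,m,\nabla\phi)\|_{l-1}^2+\|\nabla u\|_l^2\big)d\tau
\le CC_0^2.
\end{equation}

\noindent$\bullet$ \textbf{Upper decay rates.} If in addition, for some
$1\le p\le\frac32$,
\begin{equation}\label{K0}
K_0=\|(\widehat\varrho_0,\widehat m_0)\|_{L^\infty}+\|\nabla\phi_0\|_{L^p}\le\delta_0,
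\end{equation}
then for $0\le k\le l$ and $t\ge0$
\begin{align}
\|\nabla^k(\varrho_1,\varrho_2)(t)\|_{L^2}
&\le C(C_0+K_0)(1+t)^{-\frac34-\frac k2},\label{up1}\\
\|\nabla^k(m_1,m_2,\nabla\phi)(t)\|_{L^2}
&\le C(C_0+K_0)(1+t)^{-\frac32\left(\frac1p-\frac12\right)-\frac k2}.\label{up2}
\end{align}

\noindent$\bullet$ \textbf{Lower decay rates.} Fix $c_0>0$, and let $\delta_0$ be
small also in terms of $c_0$. Suppose that \eqref{C0} and \eqref{K0} hold with
$p=1$, and that for some $\eta>0$
\begin{equation}\label{lowas}
(\widehat\varrho_{10},\widehat\varrho_{20},\widehat m_{10})(\xi)=0,\qquad
\frac1{4\pi}\int_{\mathbb S^2}|\zeta\cdot\widehat m_{20}(s\zeta)|^2d\zeta
\ge c_0^2\delta_0^3\qquad\text{for }0<s=|\xi|\le\eta.
\end{equation}
Then for $0\le k\le l$ and all sufficiently large $t$
\begin{equation}\label{low}
\min_{h\in\{\varrho_1,\varrho_2,m_1,m_2,\nabla\phi\}}\|\nabla^kh(t)\|_{L^2}
\ge c\,c_0\delta_0^{\frac32}(1+t)^{-\frac34-\frac k2}.
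\end{equation}
\end{theorem}

\begin{Remark}
We compare with Theorem 1.1 in the arXiv version of \cite{CWZ}. Its assumptions
on the data imply ours. It has $\|(\varrho_0,m_0)\|_{L^1}$ in \eqref{K0}, and
$\|\widehat h\|_{L^\infty}\le\|h\|_{L^1}$. In place of the inequality in
\eqref{lowas} it requires
\[
\xi\times\widehat m_{20}(\xi)=0\quad\text{and}\quad
|\xi\cdot\widehat m_{20}(\xi)|\ge c_0\delta_0^{\frac32}|\xi|
\qquad\text{for }|\xi|\le\eta.
\]
The weakening matters, since no $m_{20}\in L^1$ satisfies both conditions. By
continuity the first gives $\zeta\times\widehat m_{20}(0)=0$ for all $\zeta$, so
$\widehat m_{20}(0)=0$, which contradicts the second. In contrast, \eqref{C0},
\eqref{K0} and \eqref{lowas} hold for $\varrho_0=0$, $m_{10}=0$ and
$m_{20}=c\delta_0e^{-|x|^2}(1,0,0)$ when $c$ and $\delta_0$ are small.
\end{Remark}

\begin{Remark}
We have corrected two slips in that statement. First, the viscosity condition is
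printed there as $\mu_j>0$, $3\mu_j+2\nu_j>0$. This allows $\mu_j+\nu_j\le0$, in
which case the momentum equation is not forward parabolic. The proof in
\cite{CWZ} also relies on \eqref{visc}, which holds for all physical
viscosities. Second, the integral in \eqref{energy} is printed with
$\|\nabla m\|_l^2$ instead of $\|\nabla u\|_l^2$. That version is false, as
Remark \ref{false} shows. Proposition 3.1 of \cite{CWZ}, on which the assertion
rests, has $\|\nabla u\|_l^2$.
\end{Remark}

The proof has four steps.

First, we construct a Lyapunov function at each frequency (Lemma \ref{lyap}) by
the method of Umeda--Kawashima--Shizuta \cite{UKS}; see \cite{XK} for its use on
the two--fluid Euler--Poisson system. We keep the source terms in the
computation. The same lemma then gives the linear decay, the high--frequency
nonlinear estimate and, together with the physical energy, global existence.

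Second, we write the linear system in sum and difference variables. At low
frequency the block describing plasma oscillations has a bounded inverse, and
the other three blocks are $O(|\xi|)$. Since the semigroup commutes with its
generator, its off--diagonal blocks are $O(|\xi|)$ too (Lemma \ref{dec}). This
step replaces the spectral analysis. The device comes from matrix analysis:
Parlett \cite{P} used commutation to compute functions of triangular matrices,
and equations of the same Sylvester type underlie asymptotic block
diagonalization \cite{Wi}.

Third, we prove the upper bounds. Here we follow the scheme of \cite{CWZ}, from
which we take the time--weighted norm, the use of momenta at low frequencies and
velocities at high frequencies, the divergence form of the total force, and the
splitting of time integrals at $t/2$. One convolution estimate (Lemma
\ref{conv}) covers all unknowns and all orders.

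Finally, we prove the lower bounds by comparison with the linear solution, as in
\cite{LMZ,CWZ}. We compare only on the shell $|\xi|\approx t^{-1/2}$, which
gives all $k$ at once.

Apart from Lemmas \ref{moser} and \ref{local}, which are the standard calculus
inequalities and local existence, the paper is self--contained.

\section{Reformulation of the Problem}

\noindent\textbf{2.1 Linearized System}

Let $a_j=P_j'(\bar\rho_j)$ and $\mathbb L_j=\mu_j\Delta+\nu_j\nabla\dv$. We study
the linear system
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_t\varrho_j+\dv v_j=f_j,\\
&\partial_tv_j+a_j\nabla\varrho_j-\bar\rho_j^{-1}\mathbb L_jv_j-q_j\bar\rho_jE=g_j,\\
&E=\nabla\Delta^{-1}(Z\varrho_1-\varrho_2).
\end{aligned}\right.
\end{equation}
A solution of \eqref{bnsp} solves \eqref{lin} in two ways. In the \emph{velocity
form}, $v_j=\bar\rho_ju_j$ and
\begin{equation}\label{vel}
f_j=-\dv(\varrho_ju_j),\qquad
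g_j=-\bar\rho_ju_j\cdot\nabla u_j
-\Big(\frac{\bar\rho_jP_j'(\rho_j)}{\rho_j}-a_j\Big)\nabla\varrho_j
-\frac{\varrho_j}{\rho_j}\mathbb L_ju_j.
\end{equation}
In the \emph{momentum form}, $v_j=m_j$, $f_j=0$ and $g_j=N_j$, where
\[
N_j=q_j\varrho_jE-\dv\mathbb F_j-\bar\rho_j^{-1}\mathbb L_j(\varrho_ju_j),\qquad
\mathbb F_j=m_j\otimes u_j+\big(P_j(\rho_j)-P_j(\bar\rho_j)-a_j\varrho_j\big)\mathbb I.
\]
We collect the quadratic terms in
\[
Q=(\varrho_1E,\varrho_2E),\qquad
G=(Q,\mathbb F_1,\mathbb F_2,\varrho_1u_1,\varrho_2u_2,E\otimes E).
\]
Thus $G$ is a smooth function of $V$ that vanishes to second order at $V=0$.
Since $E$ is a gradient,
$\sum_jq_j\varrho_jE=E\dv E=\dv(E\otimes E-\frac12|E|^2\mathbb I)$. Hence
\begin{equation}\label{N}
|\widehat N|\lesssim|\widehat Q|+s|\widehat G|\lesssim|\widehat G|,\qquad
|\widehat N_1+\widehat N_2|\lesssim s|\widehat G|\qquad\text{for }s\le1.
\end{equation}

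\medskip
\noindent\textbf{2.2 A Lyapunov Function}

For fixed $\xi\ne0$, the Fourier transform of \eqref{lin} is a system of ordinary
differential equations for $(\widehat\varrho,\widehat v)\in\mathbb C^8$. Define
\[
\mathcal E=\sum_j\frac{a_j|\widehat\varrho_j|^2+|\widehat v_j|^2}{\bar\rho_j}+|\widehat E|^2,
\qquad
\mathcal I=\re\sum_j\frac{\widehat v_j\cdot\overline{i\xi\widehat\varrho_j}}{\bar\rho_j},
\qquad
\mathcal H=\mathcal E+\frac{\varepsilon_0\,\mathcal I}{1+s^2}.
\]

\begin{lemma}\label{lyap}
For a small fixed $\varepsilon_0>0$, we have
$\mathcal H\approx|(\widehat\varrho,\widehat v,\widehat E)|^2$ and
\begin{gather}
\partial_t\mathcal I+cs^2|(\widehat\varrho,\widehat E)|^2
\lesssim s^2(1+s^2)|\widehat v|^2+|(\widehat f,\widehat g)|^2,\label{I}\\
\partial_t\mathcal H+c\Big(\frac{s^2}{1+s^2}\mathcal H+s^2|\widehat v|^2\Big)
\le2\re\sum_j\frac{a_j}{\bar\rho_j}\widehat f_j\overline{\widehat\varrho_j}
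+C\,\frac{1+s^2}{s^4}|(\widehat f,\widehat g)|^2.\label{H}
\end{gather}
\end{lemma}

\begin{proof}
We have $i\xi\sum_jq_j\widehat\varrho_j=-s^2\widehat E$. In particular
$\widehat E$ is parallel to $\xi$, and the first equation of \eqref{lin} gives
\[
\partial_t|\widehat E|^2=-2\re\sum_jq_j\widehat v_j\cdot\overline{\widehat E}
+O\big(s^{-1}|\widehat f||\widehat E|\big).
\]
So the electric terms cancel in $\partial_t\mathcal E$, as do the pressure terms.
The symbol of $-\mathbb L_j$ is at least $\min\{\mu_j,\mu_j+\nu_j\}s^2$.
Therefore
\begin{equation}\label{E}
\partial_t\mathcal E+cs^2|\widehat v|^2
\le2\re\sum_j\frac{a_j}{\bar\rho_j}\widehat f_j\overline{\widehat\varrho_j}
+C\big(|\widehat g||\widehat v|+s^{-1}|\widehat f||\widehat E|\big).
\end{equation}
In $\partial_t\mathcal I$ the pressure and electric terms both have a good sign:
\[
\partial_t\mathcal I+s^2\Big(\sum_j\frac{a_j}{\bar\rho_j}|\widehat\varrho_j|^2+|\widehat E|^2\Big)
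\lesssim s|\widehat\varrho|\big(s^2|\widehat v|+|\widehat g|\big)
+s|\widehat v|\big(s|\widehat v|+|\widehat f|\big).
\]
Young's inequality gives \eqref{I}. Add $\varepsilon_0(1+s^2)^{-1}$ times
\eqref{I} to \eqref{E}, and apply Young's inequality to the last two terms of
\eqref{E}. For small $\varepsilon_0$ this gives \eqref{H}, and
$\mathcal H\approx\mathcal E$ because $|\mathcal I|\lesssim s\mathcal E$.
\end{proof}

In particular, when $f=g=0$,
\begin{equation}\label{heat}
|(\widehat\varrho,\widehat v,\widehat E)(t)|
\lesssim e^{-cs^2t}|(\widehat\varrho,\widehat v,\widehat E)(0)|\qquad\text{for }0<s\le1.
\end{equation}

\medskip
\noindent\textbf{2.3 Decoupling at Low Frequency}

Let $0<s\le1$ and $f=g=0$. Put $n_j=is^{-1}\xi\cdot\widehat v_j$ and
$d_j=(\mu_j+\nu_j)/\bar\rho_j$. We separate the total mass and momentum from the
field and the current:
\[
X=\big(\widehat\varrho_1+\widehat\varrho_2,\ n_1+n_2\big)^T,\qquad
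Y=\big(s^{-1}(Z\widehat\varrho_1-\widehat\varrho_2),\ Zn_1-n_2\big)^T.
\]
Then $|Y_1|=|\widehat E|$ and
\begin{equation}\label{inv}
\widehat\varrho_1=\frac{X_1+sY_1}{1+Z},\quad
\widehat\varrho_2=\frac{ZX_1-sY_1}{1+Z},\quad
n_1=\frac{X_2+Y_2}{1+Z},\quad n_2=\frac{ZX_2-Y_2}{1+Z}.
\end{equation}
By \eqref{lin}, $\partial_t\widehat\varrho_j=-sn_j$ and
$\partial_tn_j=a_js\widehat\varrho_j-d_js^2n_j+q_j\bar\rho_jY_1$, where
$q_1\bar\rho_1=1$ and $q_2\bar\rho_2=-1$. Substituting \eqref{inv}, we get
\[
\partial_t\binom XY=\mathbb A\binom XY,\qquad
\mathbb A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},
\]
with the blocks
\begin{align*}
A_{11}&=\begin{pmatrix}0&-s\\ \sigma^2s&-2\kappa_1s^2\end{pmatrix},&
A_{12}&=\frac{s^2}{1+Z}\begin{pmatrix}0&0\\a_1-a_2&d_2-d_1\end{pmatrix},\\
A_{21}&=\frac{Zs}{1+Z}\begin{pmatrix}0&0\\a_1-a_2&(d_2-d_1)s\end{pmatrix},&
A_{22}&=\begin{pmatrix}0&-1\\ \omega^2+bs^2&-2\kappa_2s^2\end{pmatrix}
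\end{align*}
and the positive constants
\[
\omega=\sqrt{1+Z},\quad\sigma=\sqrt{\frac{a_1+Za_2}{1+Z}},\quad
b=\frac{Za_1+a_2}{1+Z},\quad
\kappa_1=\frac{d_1+Zd_2}{2(1+Z)},\quad\kappa_2=\frac{Zd_1+d_2}{2(1+Z)}.
\]
Let $S_{11},S_{12},S_{21},S_{22}$ be the corresponding blocks of
$S(t)=e^{t\mathbb A}$.

\begin{lemma}\label{dec}
For $0<s\le1$ and $t\ge0$,
\begin{gather}
|S(t)|\lesssim e^{-cs^2t},\qquad
|S_{12}(t)|+|S_{21}(t)|\lesssim se^{-cs^2t},\label{off}\\
|S_{11}(t)-e^{tA_{11}}|+|S_{22}(t)-e^{tA_{22}}|\lesssim s^3t.\label{diag}
\end{gather}
\end{lemma}

\begin{proof}
Every $(X,Y)\in\mathbb C^4$ comes from data with $\widehat v_1,\widehat v_2$
parallel to $\xi$. This property persists in time, and it implies
$|(X,Y)|\approx|(\widehat\varrho,\widehat v,\widehat E)|$. So the bound on $S$
follows from \eqref{heat}. The off--diagonal blocks of the identity
$S\mathbb A=\mathbb AS$ are
\[
S_{12}A_{22}=A_{11}S_{12}+A_{12}S_{22}-S_{11}A_{12},\qquad
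A_{22}S_{21}=S_{21}A_{11}+S_{22}A_{21}-A_{21}S_{11}.
\]
Both right--hand sides are $O(s|S|)$, and $A_{22}^{-1}$ is bounded because
$\det A_{22}\ge1$. This proves \eqref{off}.

Next, $\partial_tS=\mathbb AS=S\mathbb A$ gives
\[
\partial_tS_{11}=A_{11}S_{11}+A_{12}S_{21},\qquad
\partial_tS_{22}=S_{22}A_{22}+S_{21}A_{12},
\]
and $|A_{12}||S_{21}|\lesssim s^3$. The matrices $e^{tA_{11}}$ and $e^{tA_{22}}$
are bounded, since they do not increase $\sigma^2|X_1|^2+|X_2|^2$ and
$(\omega^2+bs^2)|Y_1|^2+|Y_2|^2$, respectively. Duhamel's formula gives
\eqref{diag}.
\end{proof}

\noindent\textbf{2.4 Upper Bounds for the Linear System}

\begin{Proposition}\label{linup}
If $f=0$ in \eqref{lin}, then for $0<s\le1$
\begin{align}
|(\widehat\varrho,\widehat v,\widehat E)(t)|
&\lesssim e^{-cs^2t}|(\widehat\varrho,\widehat v,\widehat E)(0)|
+\int_0^te^{-cs^2(t-\tau)}|\widehat g|\,d\tau,\label{D1}\\
|\widehat\varrho(t)|
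&\lesssim e^{-cs^2t}|(\widehat\varrho,\widehat v)(0)|
+\int_0^te^{-cs^2(t-\tau)}\big(|\widehat g_1+\widehat g_2|+s|\widehat g|\big)d\tau.\label{D2}
\end{align}
\end{Proposition}

\begin{proof}
Estimate \eqref{D1} follows from \eqref{heat} and Duhamel's formula. For
\eqref{D2}, give $\mathbb C^4$ the norm $|X|+s|Y|$. In this norm $S(t)$ is
$O(e^{-cs^2t})$ by \eqref{off}, and the source term in the equation for $(X,Y)$
is $O(|\widehat g_1+\widehat g_2|+s|\widehat g|)$. Since
$|\widehat\varrho|\lesssim|X|+s|Y|\lesssim|(\widehat\varrho,\widehat v)|$,
Duhamel's formula gives \eqref{D2}.
\end{proof}

\noindent\textbf{2.5 Lower Bounds for the Linear System}

Let $\Sigma_t=\{\xi:\ t^{-1/2}\le s\le2t^{-1/2}\}$.

\begin{Proposition}\label{linlow}
Let $(\varrho,v,E)$ solve \eqref{lin} with $f=g=0$ and with data
$(\varrho_0,m_0)$ satisfying \eqref{lowas}. For each
$h\in\{\varrho_1,\varrho_2,v_1,v_2,E\}$ and all large $t$,
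\[
\|\widehat h(t)\|_{L^2(\Sigma_t)}\ge c\,c_0\delta_0^{\frac32}t^{-\frac34}.
\]
\end{Proposition}

\begin{proof}
On $\Sigma_t$ write $s=z/\sqrt t$ with $1\le z\le2$. For large $t$ the data on
$\Sigma_t$ are $X(0)=-Y(0)=(0,n_{20})^T$, where
$n_{20}=is^{-1}\xi\cdot\widehat m_{20}$. Both $A_{11}$ and $A_{22}$ are damped
oscillators, for which
\[
\exp\left[t\begin{pmatrix}0&-\beta\\ \gamma&-2\lambda\end{pmatrix}\right]\binom01
=e^{-\lambda t}\binom{-\beta\Omega^{-1}\sin\Omega t}{\cos\Omega t-\lambda\Omega^{-1}\sin\Omega t},
\qquad\Omega=\sqrt{\beta\gamma-\lambda^2}.
\]
Here $\Omega=\sigma s+O(s^3)$ for $A_{11}$ and
$\Omega=\omega+\frac b{2\omega}s^2+O(s^4)$ for $A_{22}$. Put
$\psi_1=\sigma z\sqrt t$ and $\psi_2=\omega t+\frac b{2\omega}z^2$. As
$s+s^3t\lesssim t^{-1/2}$, Lemma \ref{dec} gives
\[
X=n_{20}\left[e^{-\kappa_1z^2}\binom{-\sigma^{-1}\sin\psi_1}{\cos\psi_1}+O(t^{-\frac12})\right],\quad
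Y=n_{20}\left[e^{-\kappa_2z^2}\binom{\omega^{-1}\sin\psi_2}{-\cos\psi_2}+O(t^{-\frac12})\right].
\]
By \eqref{inv}, $|\widehat v_j|\ge|n_j|$ and $|\widehat E|=|Y_1|$, it follows that
$|\widehat h|\ge c|n_{20}|\,|\Phi(z,t)+O(t^{-1/2})|$, where
\[
\Phi=\begin{cases}
e^{-\kappa_1z^2}\sin\psi_1&\text{if }h=\varrho_1\text{ or }\varrho_2,\\
e^{-\kappa_1z^2}\cos\psi_1-e^{-\kappa_2z^2}\cos\psi_2&\text{if }h=v_1,\\
Ze^{-\kappa_1z^2}\cos\psi_1+e^{-\kappa_2z^2}\cos\psi_2&\text{if }h=v_2,\\
e^{-\kappa_2z^2}\sin\psi_2&\text{if }h=E.
\end{cases}
\]

We claim that $\int_1^2\Phi^2dz\ge c$ for large $t$. For $h=E$ the integral is a
continuous periodic function of $t$, and it never vanishes because $b>0$. In the
other cases we use the Riemann--Lebesgue lemma. The integrals of
$e^{-2\kappa_1z^2}\sin^2\psi_1$ and $e^{-2\kappa_1z^2}\cos^2\psi_1$ tend to
$\frac12\int_1^2e^{-2\kappa_1z^2}dz>0$. The integral of the mixed term
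$e^{-(\kappa_1+\kappa_2)z^2}\cos\psi_1\cos\psi_2$ tends to $0$, as one sees by
writing
$\cos\psi_2=\cos\omega t\,\cos\frac{bz^2}{2\omega}-\sin\omega t\,\sin\frac{bz^2}{2\omega}$.
The remaining term is nonnegative, so the claim holds. Polar coordinates and
\eqref{lowas} now give, for large $t$,
\[
\|\widehat h(t)\|_{L^2(\Sigma_t)}^2
\gtrsim c_0^2\delta_0^3\,t^{-\frac32}\Big(\int_1^2\Phi^2dz-Ct^{-\frac12}\Big)
\gtrsim c_0^2\delta_0^3\,t^{-\frac32}.\qedhere
\]
\end{proof}

\section{Proof of Global Existence and Upper Decay Estimates}

This section proves the following two propositions, which are the first two
parts of Theorem \ref{main}.

\begin{Proposition}\label{exist}
Under \eqref{C0}, the problem \eqref{bnsp}--\eqref{data} has a unique global
classical solution, and \eqref{energy} holds.
\end{Proposition}

Put $\alpha=\frac32\big(\frac1p-\frac12\big)\in[\frac14,\frac34]$ and
\[
\mathcal M(t)=\sup_{0\le\tau\le t}\sum_{k=0}^l
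\Big((1+\tau)^{\frac34+\frac k2}\|\nabla^k\varrho(\tau)\|_{L^2}
+(1+\tau)^{\alpha+\frac k2}\|\nabla^kV(\tau)\|_{L^2}\Big).
\]

\begin{Proposition}\label{M}
Under \eqref{C0} and \eqref{K0}, we have $\mathcal M(t)\lesssim C_0+K_0$ for all
$t\ge0$.
\end{Proposition}

Both proofs use the same high--frequency estimate. Consider a solution on
$[0,T]$ with
\begin{equation}\label{small}
\sup_{0\le t\le T}\|V(t)\|_l\le\varepsilon,
\end{equation}
where $\varepsilon$ is a small constant independent of $T$. Then
$\|V\|_{W^{1,\infty}}\lesssim\varepsilon$, and Lemma \ref{moser} gives
$\|\nabla^kV\|_{L^2}\approx\|\nabla^k(\varrho,u,E)\|_{L^2}$ for $0\le k\le l$.
With $\mathcal H$ taken in the velocity form, let
\[
\mathcal L(t)=\int_{s>1}s^{2l}\mathcal H\,d\xi\approx\|\nabla^l(\varrho,u,E)^H\|_{L^2}^2.
\]

\begin{lemma}\label{high}
Under \eqref{small}, we have, in the sense of distributions on $(0,T)$,
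\begin{equation}\label{L}
\frac d{dt}\mathcal L+c\big(\mathcal L+\|\nabla^{l+1}u^H\|_{L^2}^2\big)
\lesssim\|V\|_{W^{1,\infty}}\|\nabla^lV\|_{L^2}^2.
\end{equation}
\end{lemma}

\begin{proof}
The sources \eqref{vel} are sums of terms $F(V)\nabla V$ and $F(V)\nabla^2u$ with
$F$ smooth and $F(0)=0$. By the Leibniz rule, $\nabla^{l-1}(f,g)$ and
$\nabla^lf_j+u_j\cdot\nabla\nabla^l\varrho_j$ are sums of products
$\nabla^kh_1\nabla^{l-k}h_2$, where $0\le k\le l$, $h_1=F(V)$, and $h_2$ is $V$ or
$\nabla u$. We apply \eqref{prod} and
$\|\nabla^{l+1}u^L\|_{L^2}\le\|\nabla^lu\|_{L^2}$ to get
\[
\|\nabla^{l-1}(f,g)\|_{L^2}+\|\nabla^lf_j+u_j\cdot\nabla\nabla^l\varrho_j\|_{L^2}
\lesssim R:=\|V\|_{W^{1,\infty}}\big(\|\nabla^lV\|_{L^2}+\|\nabla^{l+1}u^H\|_{L^2}\big).
\]
Multiply \eqref{H} by $s^{2l}$ and integrate over $s>1$. The last term of
\eqref{H} contributes $O(R^2)$. For the other source term we use
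$\|\nabla^lf_j^L\|_{L^2}\le\|\nabla^{l-1}f_j\|_{L^2}$ and integrate by parts:
\begin{align*}
\re\int_{s>1}s^{2l}\widehat f_j\overline{\widehat\varrho_j}\,d\xi
&=\langle\nabla^lf_j-\nabla^lf_j^L,\nabla^l\varrho_j\rangle\\
&=\frac12\int\dv u_j\,|\nabla^l\varrho_j|^2dx+O\big(R\|\nabla^lV\|_{L^2}\big)
\lesssim R\|\nabla^lV\|_{L^2}.
\end{align*}
To justify this for $\varrho_j\in H^l$, apply a mollifier to \eqref{lin} first and
pass to the limit at the end. By \eqref{fried}, the commutator with
$u_j\cdot\nabla$ adds only $O(R\|\nabla^lV\|_{L^2})$. Finally,
\[
R\|\nabla^lV\|_{L^2}+R^2
\lesssim\|V\|_{W^{1,\infty}}\|\nabla^lV\|_{L^2}^2+\varepsilon\|\nabla^{l+1}u^H\|_{L^2}^2,
\]
and the last term is absorbed on the left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Assume \eqref{small}, and put $\mathcal D=\|\nabla V\|_{l-1}^2+\|\nabla u\|_l^2$.
Define $\Pi_j$ by $\rho\Pi_j''(\rho)=P_j'(\rho)$ and
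$\Pi_j(\bar\rho_j)=\Pi_j'(\bar\rho_j)=0$, so that $\Pi_j(\rho_j)\approx\varrho_j^2$.
Multiply the momentum equations by $u_j$, and use the continuity equations and
their consequence $\partial_tE=-\nabla\Delta^{-1}\dv\sum_jq_jm_j$. This gives the
physical energy identity
\[
\frac d{dt}\int\Big(\frac{|E|^2}2+\sum_j\Big(\frac{\rho_j|u_j|^2}2+\Pi_j(\rho_j)\Big)\Big)dx
+\sum_j\big(\mu_j\|\nabla u_j\|_{L^2}^2+\nu_j\|\dv u_j\|_{L^2}^2\big)=0.
\]
Hence
\begin{equation}\label{e1}
\|V(t)\|_{L^2}^2+\int_0^t\|\nabla u\|_{L^2}^2d\tau\lesssim C_0^2.
\end{equation}
Next integrate \eqref{I}, in the velocity form, over $\{s\le1\}\times[0,t]$, and
integrate \eqref{L} over $[0,t]$. Since
$\|(f,g)\|_{L^2}^2\lesssim\varepsilon^2\mathcal D$ and
$\int_{s\le1}|\mathcal I|\,d\xi\lesssim\|V\|_{L^2}^2$, we obtain with the help of
\eqref{e1}
\begin{equation}\label{e2}
\mathcal L(t)+\int_0^t\big(\|\nabla(\varrho,E)^L\|_{L^2}^2+\mathcal L
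+\|\nabla^{l+1}u^H\|_{L^2}^2\big)d\tau
\lesssim C_0^2+\varepsilon\int_0^t\mathcal D\,d\tau.
\end{equation}
The left sides of \eqref{e1} and \eqref{e2} together control
$\|V(t)\|_l^2+\int_0^t\mathcal D\,d\tau$. For small $\varepsilon$ this proves
\eqref{energy} on $[0,T]$. If $\delta_0$ is small, \eqref{energy} improves the
bound in \eqref{small} to $\varepsilon/2$. Lemma \ref{local} and continuity then
extend the solution to all times.
\end{proof}

For the low frequencies we use the following bound, which follows by scaling:
\begin{equation}\label{gauss}
\|s^ke^{-cs^2t}\|_{L^r(s\le1)}\lesssim(1+t)^{-\frac3{2r}-\frac k2},
\qquad 0\le k\le l+1,\quad 2\le r\le\infty.
\end{equation}

\begin{lemma}\label{conv}
Let $0\le k\le l$, $\theta\in\{0,1\}$ and $0\le\beta\le\frac32$. Suppose that
\begin{equation}\label{hyp}
\|h(\tau)\|_{L^1}+(1+\tau)^{\frac34+\frac k2}\|\nabla^kh(\tau)\|_{L^2}
\le B(1+\tau)^{-\beta}\qquad\text{for }0\le\tau\le t.
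\end{equation}
Then
\[
\int_0^t\|s^{k+\theta}e^{-cs^2(t-\tau)}\widehat h(\tau)\|_{L^2(s\le1)}d\tau
\lesssim B(1+t)^{-\frac34-\frac{k+\theta}2}\int_0^t(1+\tau)^{-\beta}d\tau.
\]
\end{lemma}

\begin{proof}
By \eqref{gauss} with $r=2$, the integrand on the left is at most
$C(1+t-\tau)^{-\frac34-\frac{k+\theta}2}\|h\|_{L^1}$. This handles $[0,t/2]$. By
\eqref{gauss} with $r=\infty$, it is also at most
$C(1+t-\tau)^{-\frac\theta2}\|\nabla^kh\|_{L^2}$. So $[t/2,t]$ contributes at most
$CB\,t\,(1+t)^{-\beta-\frac34-\frac{k+\theta}2}$, and
$t(1+t)^{-\beta}\le\int_0^t(1+\tau)^{-\beta}d\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{M}]
Write $\mathcal M=\mathcal M(t)$, and let $0\le k\le l$ and $0\le\tau\le t$. By
\eqref{agmon} and $l\ge3$,
\[
\|V(\tau)\|_{W^{1,\infty}}\lesssim\mathcal M(1+\tau)^{-\frac34-\alpha},\qquad
\|\varrho(\tau)\|_{L^\infty}\lesssim\mathcal M(1+\tau)^{-\frac32}.
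\]
By the Cauchy--Schwarz inequality and Lemma \ref{moser}, $G$ therefore satisfies
\eqref{hyp} with $B=C\mathcal M^2$ and $\beta=2\alpha$, hence also with
$\beta=\frac12$. Likewise $Q$ satisfies \eqref{hyp} with $B=C\mathcal M^2$ and
$\beta=\frac34+\alpha$.

\emph{Low frequencies.} We apply Proposition \ref{linup} in the momentum form.
The H\"older and Hausdorff--Young inequalities, and \eqref{gauss} with $r=2$ and
with $\frac1r=\frac1p-\frac12$, bound the initial terms:
\[
\|s^ke^{-cs^2t}(\widehat\varrho_0,\widehat m_0)\|_{L^2(s\le1)}\lesssim K_0(1+t)^{-\frac34-\frac k2},
\qquad
\|s^ke^{-cs^2t}\widehat E_0\|_{L^2(s\le1)}\lesssim K_0(1+t)^{-\alpha-\frac k2}.
\]
By \eqref{N}, the source in \eqref{D2} is $O(s|\widehat G|)$. Lemma \ref{conv} with
$h=G$, $\theta=1$ and $\beta=\frac12$ gives
\begin{equation}\label{l1}
\|\nabla^k\varrho^L(t)\|_{L^2}\lesssim(K_0+\mathcal M^2)(1+t)^{-\frac34-\frac k2}.
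\end{equation}
The source in \eqref{D1} has the additional term $|\widehat Q|$. For it we use
Lemma \ref{conv} with $h=Q$, $\theta=0$ and $\beta=\frac34+\alpha$. Since
$\int_0^t(1+\tau)^{-\frac34-\alpha}d\tau
\le(1+t)^{\frac34-\alpha}\int_0^\infty(1+\tau)^{-\frac32}d\tau$, we get
\begin{equation}\label{l2}
\|\nabla^kV^L(t)\|_{L^2}\lesssim(K_0+\mathcal M^2)(1+t)^{-\alpha-\frac k2}.
\end{equation}

\emph{High frequencies.} The right side of \eqref{L} at time $\tau$ is at most
$C\mathcal M^3(1+\tau)^{-\frac34-3\alpha-l}$, and $\alpha\ge\frac14$. Gronwall's
inequality gives $\mathcal L(t)\lesssim(C_0^2+\mathcal M^3)(1+t)^{-\frac32-l}$.
Moreover $m_j-\bar\rho_ju_j=\varrho_ju_j$ is a component of $G$. Thus
\begin{equation}\label{h1}
\|\nabla^kV^H\|_{L^2}\le\|\nabla^lV^H\|_{L^2}
\lesssim\mathcal L^{\frac12}+\|\nabla^lG\|_{L^2}
\lesssim\big(C_0+\mathcal M^{\frac32}+\mathcal M^2\big)(1+t)^{-\frac34-\frac l2}.
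\end{equation}

Since $\mathcal M$ is nondecreasing, \eqref{l1}--\eqref{h1} yield
\[
\mathcal M(t)\lesssim C_0+K_0+\mathcal M(t)^{\frac32}+\mathcal M(t)^2.
\]
The function $\mathcal M$ is continuous, $\mathcal M(0)\lesssim C_0$, and
$C_0+K_0$ is small. Hence $\mathcal M(t)\lesssim C_0+K_0$ for all $t$.
\end{proof}

\begin{Remark}\label{false}
We show that $\|\nabla u\|_l$ cannot be replaced by $\|\nabla m\|_l$ in
\eqref{energy}; this is not used elsewhere. Fix one fluid and drop its index.
Take small data such that $u_0(0)\ne0$ and $\rho_0$ is not in $H^{l+1}$ on any
neighborhood of the origin. Suppose that $\nabla m\in L^2(0,T;H^l)$. For small
$T$ and a small ball $\mathcal B$ about the origin,
$\rho=m\cdot u/|u|^2$ then lies in $L^2(0,T;H^{l+1}(\mathcal B))$. So
$y=(\mu+\nu)\Delta\log\rho+\dv m$ lies in $H^{l-1}(\mathcal B)$ for almost every
$t<T$. By \eqref{bnsp},
\[
(\partial_t+u\cdot\nabla)y=-(\mu+\nu)[\Delta,u\cdot\nabla]\log\rho
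+u\cdot\nabla\dv m-\dv\dv(m\otimes u)-\Delta P(\rho)+q\dv(\rho E).
\]
The third derivatives have cancelled, as usual for an effective velocity, and
the right side lies in $L^2(0,T;H^{l-1}(\mathcal B))$. The flow of $u$ preserves
local $H^{l-1}$ regularity. Integrating backward along it, we find that $y(0)$ is
in $H^{l-1}$ near the origin. By elliptic regularity $\rho_0$ is in $H^{l+1}$
near the origin, a contradiction.
\end{Remark}

\section{Proof of Lower Decay Estimates}

It remains to prove \eqref{low}. Let $V^*$ be the solution of \eqref{lin} with
$f=g=0$ and data $(\varrho_0,m_0)$. Then $V-V^*$ solves \eqref{lin} with $f=0$,
$g=N$ and zero data. Since $p=1$, Proposition \ref{M} gives
$\|G(\tau)\|_{L^1}\lesssim\|V(\tau)\|_{L^2}^2\lesssim\delta_0^2(1+\tau)^{-\frac32}$.
By \eqref{D1} and \eqref{N},
\[
|\widehat V(\xi,t)-\widehat{V^*}(\xi,t)|\lesssim\int_0^t\|G(\tau)\|_{L^1}d\tau
\lesssim\delta_0^2\qquad\text{for }s\le1.
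\]
Let $h$ be one of $\varrho_1,\varrho_2,m_1,m_2,E$. The shell $\Sigma_t$ has measure
$Ct^{-3/2}$, and $s\ge t^{-1/2}$ on it. Proposition \ref{linlow}, applied to
$V^*$, therefore gives for large $t$
\[
\|\nabla^kh(t)\|_{L^2}\ge t^{-\frac k2}\|\widehat h(t)\|_{L^2(\Sigma_t)}
\ge\big(c\,c_0\delta_0^{\frac32}-C\delta_0^2\big)\,t^{-\frac34-\frac k2}.
\]
When $\delta_0^{1/2}\le c\,c_0/(2C)$ this is \eqref{low}, and Theorem \ref{main}
is proved. \qed

\section{Analytic Tools}

We record the standard facts used above. In the first lemma, (i) is a
Gagliardo--Nirenberg inequality \cite{N}. The Moser estimates (ii) and (iii)
follow from H\"older's inequality and the inequality
$\|\nabla^{k'}h\|_{L^{2k/k'}}\lesssim\|h\|_{L^\infty}^{1-k'/k}\|\nabla^kh\|_{L^2}^{k'/k}$
of \cite{N}; see \cite[Chapter 13]{T}. Part (iv) is Friedrichs' commutator lemma.

\begin{lemma}\label{moser}
The following estimates hold on $\mathbb R^3$.

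\emph{(i)} For $h\in H^2$,
\begin{equation}\label{agmon}
\|h\|_{L^\infty}\lesssim\|\nabla h\|_{L^2}^{\frac12}\|\nabla^2h\|_{L^2}^{\frac12}.
\end{equation}

\emph{(ii)} For $h_1,h_2\in H^k\cap L^\infty$ and $0\le k'\le k$,
\begin{equation}\label{prod}
\big\||\nabla^{k'}h_1|\,|\nabla^{k-k'}h_2|\big\|_{L^2}
\lesssim\|h_1\|_{L^\infty}\|\nabla^kh_2\|_{L^2}+\|h_2\|_{L^\infty}\|\nabla^kh_1\|_{L^2}.
\end{equation}

\emph{(iii)} Let $F$ be smooth near $0$ with $F(0)=0$, and let $h\in H^k$ be
vector--valued with $\|h\|_{L^\infty}$ small. Then
$\|\nabla^kF(h)\|_{L^2}\le C_F\|\nabla^kh\|_{L^2}$. If also $F'(0)=0$, then
$\|\nabla^kF(h)\|_{L^2}\le C_F\|h\|_{L^\infty}\|\nabla^kh\|_{L^2}$.

\emph{(iv)} Let $(J_\lambda)_{\lambda>0}$ be a standard family of mollifiers. For
a vector field $w\in W^{1,\infty}$ and $h\in L^2$, uniformly in $\lambda$,
\begin{equation}\label{fried}
\|[J_\lambda,w\cdot\nabla]h\|_{L^2}\lesssim\|\nabla w\|_{L^\infty}\|h\|_{L^2}.
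\end{equation}
\end{lemma}

The second lemma is local existence. It is proved by the iteration used for the
compressible Navier--Stokes equations \cite{MN}; see \cite{WZZ} for the system
\eqref{bnsp}. The field is a lower--order term in that iteration, because
$E(t)=E_0-\int_0^t\nabla\Delta^{-1}\dv(Zm_1-m_2)\,d\tau$ and
$\nabla\Delta^{-1}\dv$ is bounded on every $H^k$.

\begin{lemma}\label{local}
Let $l\ge3$. There are $\varepsilon_1,T_1>0$ such that, if
$\|(\varrho_0,m_0,\nabla\phi_0)\|_l\le\varepsilon_1$, then
\eqref{bnsp}--\eqref{data} has a unique solution with $V\in C([0,T_1];H^l)$,
$u\in L^2(0,T_1;H^{l+1})$ and $\inf\rho_j>0$.
\end{lemma}

\end{document}
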